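# Automorphisms and forms of Π-symmetric flag superschemes over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishnyakova and Borovoi determined the automorphisms and real structures of the complex Π-symmetric super-Grassmannians. We determine the automorphisms of every Π-symmetric flag superscheme over every superring, including characteristic 2. We deduce a classification of its forms over any scheme, and of its real structures of all types. We also show that these are the only non-split homogeneous supermanifolds associated with the cotangent bundle of a flag manifold of a simple complex group.

## 1. Introduction

A *superring* is a supercommutative ring $R=R_0\oplus R_1$ whose odd elements square to zero. It is *ordinary* if $R_1=0$. We write $|R|$ for $R$ with its grading forgotten; this ring is usually noncommutative.

Fix positive integers $\mathbf n=(n_1,\dots,n_r)$ with $r\ge2$, and put $n=\sum n_i$. Call $\mathbf n$ *symmetric* if $n\ge3$ and $n_i=n_{r+1-i}$ for all $i$. Let $Y$ be the $\mathbb Z$-scheme of flags with successive quotients of ranks $n_i$. Let $X=X_{\mathbf n}$ be the corresponding Π-symmetric flag superscheme of Manin [Man], defined over $\mathbb Z$ in §2. For $r=2$ it is the Π-symmetric super-Grassmannian.

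### Previous results

* For $r=2$ over $\mathbb C$, Vishnyakova [VB] computed the automorphism supergroup. With Borovoi's appendix, she classified the real structures whose square is the identity. Those whose square is the parity automorphism were not treated.
* For all $r$ over $\mathbb C$, Vishnyakova [V2] computed the vector fields and the identity component of the automorphism supergroup.
* Onishchik [O] posed the problem of classifying the supermanifolds with retract $(M,\Omega^\bullet_M)$, where $M$ is a flag manifold. He solved it, and computed the vector fields, for irreducible Hermitian symmetric spaces.
* Zubkov [Z] proved a general representability theorem for automorphism functors of proper superschemes over a field.

I know of no earlier determination of the full automorphism group for $r\ge3$, or for any $r$ in positive or mixed characteristic.

### New results

For an ordinary ring $A$, let $\Gamma(A)$ consist of the $A$-algebra automorphisms of $M_n(A)$ and, if $\mathbf n$ is symmetric, also its antiautomorphisms. Here and below, a map may be an automorphism over one open and closed part of the base and an antiautomorphism over the rest. Thus $\Gamma$ is $\mathrm{PGL}_n$ or $\mathrm{PGL}_n\rtimes\langle\tau\rangle$, where $\tau$ is transposition.

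Let $\operatorname{sgn}:\Gamma\to\mathbb G_m$ be $1$ on automorphisms and $-1$ on antiautomorphisms. Put
$$H=\{(h,t)\in\Gamma\times\mathbb G_m:\ t^2=\operatorname{sgn}h\}\quad(n\ge3),\qquad H=\mathrm{PGL}_2\times\mathbb G_m\quad(n=2).$$

Let $\mathsf Q=M_n(\mathbb Z)\oplus M_n(\mathbb Z)\pi$ be the queer superalgebra: $\pi$ is odd, commutes with $M_n(\mathbb Z)$, and satisfies $\pi^2=-1$. Let $\mathcal G(R)$ consist of the even $R$-linear automorphisms of the superalgebra $R\otimes\mathsf Q$ and, if $\mathbf n$ is symmetric, also its antiautomorphisms. The latter satisfy $g(ab)=(-1)^{|a||b|}g(b)g(a)$.

Let $\mathrm Q_n(R)=(R\otimes \mathsf Q)_0^\times$, and let $\mathrm{PQ}_n$ be the sheaf quotient $\mathrm Q_n/\mathbb G_m$. Automorphisms of $X_R$ are always taken over $R$.

**Theorem A.**

1. For every ordinary ring $A$, we have $\operatorname{Aut}(X_A)=H(A)$. The functor $\underline{\operatorname{Aut}}\,X:R\mapsto\operatorname{Aut}(X_R)$ on all superrings is represented by the superscheme $H\times\mathbb A^{0|n^2}$.

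Suppose now that $n\ge3$.

2. There is a natural isomorphism $\mathcal G(R)\cong\operatorname{Aut}(X_R)$ for every superring $R$.
3. Over $\mathbb Z[1/2]$, the group $\underline{\operatorname{Aut}}\,X$ is $\mathrm{PQ}_n\rtimes\mu_4$ if $\mathbf n$ is symmetric, and $\mathrm{PQ}_n\rtimes\mu_2$ otherwise.
4. If $2=0$ in $R$ and $\mathbf n$ is not symmetric, then
$$\operatorname{Aut}(X_R)=\mathrm{PGL}_n(|R|)\rtimes\big(R_1\rtimes\mu_2(R_0)\big).$$
If $\mathbf n$ is symmetric, one takes a further semidirect product with the constant group $\langle\tau\rangle$.

For $r=2$ over $\mathbb C$, this recovers the automorphism theorem of [VB]. Its elements $\Psi^{st}_{-1}$ and $\Theta$ are $(1,-1)$ and $(\tau,i)$. In characteristic 2 the group is not smooth for $n\geq3$.

A *form* of $X$ over an ordinary scheme $S$ is an $S$-superscheme that is fppf locally isomorphic to $X_S$. A form $Y'$ of $Y$ corresponds to a $\Gamma$-torsor. Through $\operatorname{sgn}$, it therefore determines a line bundle $\Delta(Y')$ on $S$.

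**Theorem B.** Let $n\ge3$. The groupoid of forms of $X$ over $S$ is equivalent to the groupoid of triples $(Y',L,\iota)$, where $Y'$ is a form of $Y$, $L$ is a line bundle on $S$, and $\iota:L^{\otimes2}\to\Delta(Y')$ is an isomorphism.

Over a field $k$, the isomorphism classes of forms with underlying variety isomorphic to $Y'$ are a principal homogeneous set under

* $k^\times/\pm k^{\times2}$, if $Y'$ has a $k$-automorphism outside the identity component of its automorphism group;
* $k^\times/k^{\times2}$, otherwise.

Let $\mu^o$ be the standard complex conjugation on $X_{\mathbb C}$. Let $c_p\in\mathrm{PGL}_n(\mathbb C)$ be the class of $\operatorname{diag}(-1_p,1_{n-p})$. For even $n$, let $c_{\mathbb H}$ be the class of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\otimes1_{n/2}$.

**Corollary C.** No antiholomorphic automorphism of $X_{\mathbb C}$ has square equal to the parity automorphism. For $n\ge3$, the equivalence classes of antiholomorphic involutions are represented by $a\mu^o$, with $a\in H(\mathbb C)$ as follows, where $0\le p\le n/2$.

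| Type | Number of classes | Representatives $a$ |
|---|---|---|
| not symmetric, $n$ odd | $2$ | $(1,\pm1)$ |
| not symmetric, $n$ even | $4$ | $(1,\pm1),\ (c_{\mathbb H},\pm1)$ |
| symmetric, $n$ odd | $(n+3)/2$ | $(1,1),\ (c_p\tau,i)$ |
| symmetric, $n$ even | $n/2+3$ | $(1,1),\ (c_{\mathbb H},1),\ (c_p\tau,i)$ |

Manin's eight types of real structure reduce to these two kinds [VB, §7.1], so all types are covered.

A compact complex supermanifold is *homogeneous* if its global vector fields span every tangent superspace. The last theorem settles the homogeneous case of Onishchik's problem for all simple groups.

**Theorem D.** Let $M$ be a positive-dimensional flag manifold of a simple complex algebraic group. A homogeneous supermanifold with retract $(M,\Omega_M^\bullet)$ is either split, with automorphism group $\operatorname{Aut}(M)\times\mathbb C^\times$, or isomorphic to some $(X_{\mathbf n})_{\mathbb C}$ with $n\ge3$. The latter are homogeneous and non-split.

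The method is to embed the automorphism group over an ordinary ring into $\Gamma\times\mathbb G_m$, and to find its image from one commutator relation. Odd parameters are then removed by successive approximation.

## 2. The superscheme and the action

Define $X(R)$ as the set of flags of right $|R|$-modules
$$0=F_0\subset F_1\subset\dots\subset F_r=|R|^n$$
with $F_i/F_{i-1}$ projective of rank $n_i$. Ranks are measured over residue fields.

If $R$ is local, then so is $|R|$, and these quotients are free. Gaussian elimination therefore gives the usual charts. Locally on $\operatorname{Spec}R$, a flag is the translate of the standard flag by $wZ$. Here $w$ is a permutation matrix, and $Z$ is block lower unitriangular and uniquely determined once $w$ is chosen. Writing the free entries of $Z$ as $x_{ab}+\xi_{ab}$, even plus odd, identifies each chart with $\mathbb A^{N|N}$, where $N=\sum_{i<j}n_in_j$.

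For matrices $a$ with even entries and $b$ with odd entries, the map $a+b\mapsto\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ respects products. It identifies our flags with Manin's Π-symmetric flags. For $r=2$, it gives exactly the charts and transition functions of [VB, §3].

Let $\mathcal J\subset\mathcal O_X$ be the ideal generated by the odd elements. It defines $Y\subset X$. If $A$ is ordinary and $\eta$ is an odd variable, then $|A[\eta]|$ is the ring of dual numbers. Hence $X(A[\eta])=TY(A)$. The odd normal bundle $(\mathcal J/\mathcal J^2)^\vee$ is therefore the tangent bundle $T$ of $Y$ over $\mathbb Z$, and
$$\mathcal J^q/\mathcal J^{q+1}=\Omega^q:=\Omega^q_{Y/\mathbb Z}.\tag{1}$$
In a chart, $\xi_{ab}$ corresponds to $dx_{ab}$.

### The action of $\mathcal G$

We describe Π-symmetry through the Clifford generator $\pi$; compare [Kw] for Π-projective spaces. The sign rule gives a ring isomorphism
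$$(R\otimes\mathsf Q)_0\cong M_n(|R|),\qquad a+b\pi\mapsto a+b.$$
Thus $g\in\mathcal G(R)$ acts on $M_n(|R'|)$ by an automorphism or antiautomorphism, for every supercommutative $R$-algebra $R'$.

Submodules of $|R'|^n$ correspond to right ideals of $M_n(|R'|)$, and direct summands are the images of idempotents $e$. Let an automorphism $g$ send $\operatorname{im}e$ to $\operatorname{im}g(e)$. Let an antiautomorphism send it to $\operatorname{im}(1-g(e))$.

The second rule is well defined and reverses inclusions, because it applies $g$ to the left annihilator of $\operatorname{im}e$. Reduction to residue fields shows that the first rule preserves ranks and the second replaces rank $j$ by $n-j$. The rules respect composition, so we obtain a homomorphism
$$\mathcal G(R)\longrightarrow\operatorname{Aut}(X_R).\tag{2}$$
The same rules define the action of $\Gamma$ on $Y$.

We use three kinds of elements of $\mathcal G$.

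* Conjugation by $u\in\mathrm{GL}_n(|R|)$ acts on flags by left multiplication by $u$.
* For $\eta\in R_1$, let $\delta(\eta)$ fix $M_n(\mathbb Z)$ and send $\pi$ to $\pi-\eta$. This is allowed because $(\pi-\eta)^2=-1$. In each chart it acts by $x_{ab}\mapsto x_{ab}+\eta\xi_{ab}$, $\xi_{ab}\mapsto\xi_{ab}$.
* For ordinary $A$, $h\in\Gamma(A)$ and $t\in A$ with $t^2=\operatorname{sgn}h$, put
$$g_{h,t}(a+b\pi)=h(a)+t\,h(b)\pi\qquad(a,b\in M_n(A)).$$
The condition on $t$ is exactly what makes $g_{h,t}$ an automorphism or antiautomorphism together with $h$.

**Lemma 1.** The homomorphism (2) is injective.

*Proof.* Suppose $g$ acts trivially. Antiautomorphisms occur only for $n\geq3$, and they act nontrivially on every geometric fibre of $Y$ (see Demazure's theorem below). So $g$ is an automorphism.

Put $R'=R[\theta]$ with $\theta$ odd. Then $g$ fixes every submodule spanned by $n_1$ members of a basis of $|R'|^n$. Since $0<n_1<n$, taking intersections and then sums shows that it fixes the span of any subset of any basis.

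Hence $g$ fixes $\operatorname{im}e$ and $\operatorname{im}(1-e)$ whenever $e$ is conjugate to a matrix unit $E_{aa}$. It follows that $g(e)=e$. These idempotents include all $E_{aa}+sE_{ab}$ with $a\ne b$ and $s\in|R'|$, which generate the ring $M_n(|R'|)$. Finally,
$$(R'\otimes\mathsf Q)_0=(R\otimes\mathsf Q)_0\oplus\theta(R\otimes\mathsf Q)_1,$$
so $g=1$. ∎

## 3. Vector fields

We use the type A case of Demazure's theorem [D]: *over an algebraically closed field $k$ of any characteristic, the automorphism group scheme of $Y_k$ is $\Gamma_k$.* In particular, $H^0(Y_k,T)=M_n(k)/k$.

The scheme $\underline{\operatorname{Aut}}\,Y$ is locally of finite type over $\mathbb Z$, and $\Gamma$ is flat. The fibrewise isomorphism criterion [EGA, 17.9.5] therefore gives $\operatorname{Aut}(Y_A)=\Gamma(A)$ for every ordinary ring $A$.

**Lemma 2.** For every abelian group $P$,
$$H^0(Y,P\otimes\Omega^q\otimes T)=\begin{cases}P\otimes(M_n(\mathbb Z)/\mathbb Z),&q=0,\\ P\cdot\mathrm{id}_T,&q=1,\\ 0,&q\ge2.\end{cases}$$

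*Proof.* First let $P=k$ be an algebraically closed field. The case $q=0$ was stated above.

The case $q=1$ says that $T$ is simple. This follows from the stability theorems of [AB, BCM], but here is a direct proof. Let $B\subset\mathrm{GL}_n$ be the lower triangular Borel subgroup. The pullback of $\mathcal End\,T$ to $\mathrm{GL}_n/B$ has an equivariant filtration whose quotients are line bundles $\mathcal L(\alpha-\beta)$, with $\alpha,\beta$ positive roots.

A line bundle $\mathcal L(\lambda)$ has nonzero sections only if $\lambda$ is dominant [J, II.2.6]. If $\lambda\neq0$ is dominant and $\sum\lambda_i=0$, then all $n-1$ proper partial sums $\lambda_1+\dots+\lambda_j$ are positive. So $\lambda$ has height at least $n-1$. But $\alpha-\beta$ has height at most $n-2$. Thus only the quotients $\mathcal L(0)$ have sections.

Consequently every maximal torus, and hence $\mathrm{GL}_n$, acts trivially on $\operatorname{End}T$. Any $\phi\in\operatorname{End}T$ therefore acts equivariantly on $M_n(k)/k$. The root spaces $kE_{ab}$ are one-dimensional and are permuted transitively by the Weyl group, so $\phi$ acts on all of them by the same scalar $c$. They span the tangent space at a coordinate flag. Hence $\phi=c$ at that point, and everywhere by equivariance.

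Now let $q\ge2$ and $\phi:\bigwedge^qT\to T$. For global vector fields $v_1,\dots,v_{q-1}$, the endomorphism $\phi(v_1,\dots,v_{q-1},-)$ is a scalar. This scalar is zero, because $v_1$ vanishes somewhere: every matrix preserves a flag. Since $T$ is globally generated, $\phi=0$.

Finally, put $V=\Omega^q\otimes T$, and let $W$ be the right side of the formula for $P=\mathbb Z$. The natural map $W\to H^0(V)$ induces an isomorphism $W/p\cong H^0(V/p)$ for every prime $p$. The exact sequence
$$0\to H^0(V)/p\to H^0(V/p)\to H^1(V)[p]\to0$$
shows that $H^1(V)$ is torsion-free and that $W/p\cong H^0(V)/p$. Both $W$ and $H^0(V)$ are free of finite rank, so $W=H^0(V)$. The universal coefficient theorem now gives $H^0(P\otimes V)=P\otimes W$. ∎

We use the standard filtration of vector fields, as in [O]. Regard $P$ as even. Let $D$ be a homogeneous derivation from $\mathcal O_X$ to $P\otimes\mathcal J^q/\mathcal J^{q+1}$. It factors through
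$$\mathcal O_X/\mathcal J^2=\mathcal O_Y\oplus\Omega^1.$$
It is a derivation on the first summand and $\mathcal O_Y$-linear on the second. Parity forces it to vanish on one of them. In either case, by (1), it amounts to a section of $P\otimes\Omega^q\otimes T$.

Thus a homogeneous derivation $D:\mathcal O_X\to P\otimes\mathcal J^q$ has a *symbol*
$$\sigma_q(D)\in H^0(P\otimes\Omega^q\otimes T),$$
which vanishes exactly when $D$ takes values in $P\otimes\mathcal J^{q+1}$. Since $\mathcal J$ is nilpotent, Lemma 2 gives
$$\sigma_0(D)=0\ \text{ and }\ \sigma_1(D)=0\quad\Longrightarrow\quad D=0.\tag{3}$$

An automorphism $f$ of $X_{A[\eta]}$ that is trivial modulo $\eta$ has the form $f^*=1+\eta D$, with $D$ an odd vector field on $X_A$. The symbol $\sigma_0(D)$ is the vector field sending an ordinary point $y\in Y(A')$ to $f(y)\in X(A'[\eta])=TY(A')$.

For $E\in M_n(\mathbb Z)$, multiplication by $1+\eta E$ thus gives an odd field $D_E$ with $\sigma_0(D_E)=E$ modulo scalars. The automorphism $\delta(\eta)$ gives the field $d=\sum\xi_{ab}\,\partial/\partial x_{ab}$, with $\sigma_0(d)=0$ and $\sigma_1(d)=\mathrm{id}$.

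Let $D_1,\dots,D_{n^2}$ consist of $d$ and the $D_E$, where $E$ runs through lifts of a basis of $M_n(\mathbb Z)/\mathbb Z$. Lemma 2 and (3) give the following.

**Lemma 3.** For every abelian group $P$, each odd derivation $\mathcal O_X\to P\otimes\mathcal O_X$ is uniquely of the form $\sum p_jD_j$ with $p_j\in P$. ∎

## 4. Automorphisms over ordinary rings

Let $A$ be ordinary and $f\in\operatorname{Aut}(X_A)$. Then $f$ induces some $h\in\Gamma(A)$ on $Y_A$, and an isomorphism $T\to h^*T$ of odd normal bundles. By Lemma 2, this isomorphism is $t\cdot dh$ for a unique $t\in A^\times$. We obtain a homomorphism, compatible with base change,
$$\rho:\operatorname{Aut}(X_A)\to\Gamma(A)\times A^\times,\qquad f\mapsto(h,t).$$

**Proposition 4.** The homomorphism $\rho$ is injective, with image $H(A)$.

*Proof. Injectivity.* If $\rho(f)=1$, then $f^*-1$ takes values in $\mathcal J^2$. Suppose it takes values in $\mathcal J^q$, with $q\ge2$. Modulo $\mathcal J^{q+1}$ it is an even derivation, so it vanishes by Lemma 2. By induction, $f=1$.

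*The image contains $H(A)$.* If $n=2$, the transition functions are $x'=x^{-1}$ and $\xi'=-x^{-2}\xi$. All scalings $\xi\mapsto t\xi$ are then globally defined, and $\mathrm{PGL}_2$ acts. This finishes the case $n=2$.

Let $n\ge3$. On $X(A'[\eta])=TY(A')$, the element $g_{h,t}$ acts by $h$ followed by $\eta\mapsto t\eta$. So $\rho(g_{h,t})=(h,t)$.

*The image is contained in $H(A)$.* Let $\rho(f)=(h,t)$. Pass to the faithfully flat extension $A[u]/(u^2-\operatorname{sgn}h)$ and compose $f$ with $g_{h,u}^{-1}$. This reduces us to showing that $\rho(f)=(1,t)$ implies $t^2=1$.

The element $(1,t)$ is central and $\rho$ is injective. Therefore
$$f\text{ commutes with }\operatorname{Aut}(X_{A'})\text{ for every ordinary }A\text{-algebra }A'.\tag{4}$$

For $a\ne b$, write $u_{ab}(s)$ for multiplication by $1+sE_{ab}$. Let $\eta$ be an odd variable. Since $f$ fixes $Y_A$ and multiplies odd normal vectors by $t$, the odd field belonging to $fu_{ab}(\eta)f^{-1}$ has symbol $\sigma_0=tE_{ab}$. By Lemma 3,
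$$fu_{ab}(\eta)f^{-1}=u_{ab}(t\eta)\,\delta(c\eta)\tag{5}$$
for some $c\in A$.

Over $A[\lambda^{\pm1}]$, conjugate (5) by the diagonal matrix with $\lambda$ in position $a$ and $1$ elsewhere. This matrix commutes with $\delta(c\eta)$, and with $f$ by (4). We get
$$fu_{ab}(\lambda\eta)f^{-1}=u_{ab}(t\lambda\eta)\,\delta(c\eta).$$
Substituting $\lambda\eta$ for $\eta$ in (5) gives the same formula with $\delta(c\lambda\eta)$ in place of $\delta(c\eta)$. Hence $c\lambda=c$, so $c=0$.

Now take two independent odd variables. In $\mathrm{GL}_n(|A[\eta,\eta']|)$ we have the commutator relation
$$[u_{12}(\eta),u_{23}(\eta')]=u_{13}(\eta\eta').$$
By (5) with $c=0$, conjugation by $f$ turns the left side into $u_{13}(t^2\eta\eta')$. It fixes the right side by (4), because $u_{13}(\eta\eta')$ is defined over the ordinary ring $A[\eta,\eta']_0$. Since $\mathrm{PGL}_n$ acts faithfully, $t^2\eta\eta'=\eta\eta'$. Thus $t^2=1$. ∎

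In particular, for $n\ge3$ the superscheme $X_k$ is non-split over every field $k$. A splitting would provide the automorphism $(1,t)$ over $k[t^{\pm1}]$.

## 5. Proof of Theorem A

For $\boldsymbol\eta=(\eta_j)\in R_1^{\oplus n^2}$, define an automorphism of $R\otimes\mathcal O_X$ by
$$U(\boldsymbol\eta)=(1+\eta_1D_1)\cdots(1+\eta_{n^2}D_{n^2}).$$
It comes from an element of $\mathcal G(R)$. The next statement is analogous to the tensor product decomposition of affine supergroups [Mas]. We prove it directly, without assuming representability or inverting 2.

**Proposition 5.** For every $f\in\operatorname{Aut}(X_R)$ there are unique $\boldsymbol\eta\in R_1^{\oplus n^2}$ and $f_0\in\operatorname{Aut}(X_{R_0})$ such that $f^*=U(\boldsymbol\eta)f_0^*$.

*Proof.* Since $X$ is of finite presentation, we may assume that $R$ is finitely generated. Then the ideal $\mathfrak a=R_1R$ is nilpotent. Let $K_m$ be the odd part of $\mathfrak a^m$, for $m\ge1$. If all $\epsilon_j$ lie in $K_m$, then
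$$U(\boldsymbol\eta+\boldsymbol\epsilon)\equiv U(\boldsymbol\eta)\Big(1+\sum\epsilon_jD_j\Big)\pmod{\mathfrak a^{m+1}}.\tag{6}$$

Let $\varphi$ be the pullback map of any automorphism of $X_R$. Write its restriction to $R_0\otimes\mathcal O_X$ as $\alpha+\beta$, where $\alpha$ takes values in $R_0\otimes\mathcal O_X$ and $\beta$ in $R_1\otimes\mathcal O_X$. The map $\beta$ is $R_0$-linear, reverses the parity of $\mathcal O_X$, and satisfies
$$\beta(bb')=\beta(b)\alpha(b')+\alpha(b)\beta(b').$$

Suppose $\beta$ takes values in $K_m\otimes\mathcal O_X$, and let $\bar\varphi$ be the reduction of $\varphi$ modulo $\mathfrak a$. Then $\beta\bar\varphi^{-1}$ is well defined modulo $K_{m+1}$. By the displayed identity, it is an odd derivation with coefficients in $P=K_m/K_{m+1}$. Lemma 3 gives $\epsilon_j\in K_m$ with
$$\beta\equiv\Big(\sum\epsilon_jD_j\Big)\bar\varphi\pmod{K_{m+1}}.$$
Hence the $\beta$-component of $(1-\sum\epsilon_jD_j)\varphi$ has coefficients in $K_{m+1}$.

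Apply this to $\varphi=U(\boldsymbol\eta)^{-1}f^*$, starting with $\boldsymbol\eta=0$ and $m=1$. By (6), replacing $\boldsymbol\eta$ by $\boldsymbol\eta+\boldsymbol\epsilon$ increases $m$. After finitely many steps, $\beta=0$. Then $\varphi$ comes from an endomorphism $f_0$ of $X_{R_0}$. It is invertible modulo the nilpotent ideal $\mathfrak a\cap R_0$, and so it is invertible, since $X_{R_0}$ is flat over $R_0$. This proves existence.

For uniqueness, suppose that $U(\boldsymbol\eta)^{-1}U(\boldsymbol\eta+\boldsymbol\epsilon)$ is defined over $R_0$. If all $\epsilon_j\in K_m$, then (6) shows that $\sum\epsilon_jD_j$ vanishes modulo $K_{m+1}$. By Lemma 3, all $\epsilon_j\in K_{m+1}$. Hence $\boldsymbol\epsilon=0$. ∎

Propositions 4 and 5 prove part 1 of Theorem A. For $n\ge3$, both factors in Proposition 5 come from $\mathcal G(R)$. Together with Lemma 1, this proves part 2.

For part 3, assume that 2 is invertible. Embed $\mu_2$ in $\mathcal G$ by $t\mapsto g_{1,t}$. In the symmetric case, extend this to $\mu_4=\{t^2=1\}\sqcup\{t^2=-1\}$ by using $g_{\tau,t}$ on the second piece. Call the resulting subgroup $\mu$. Then $H=\mathrm{PGL}_n\rtimes\mu$.

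The locally inner automorphisms form a normal subgroup of $\mathcal G$. It contains $\delta(\eta)$ for every $\eta$, because
$$(1+\eta\pi)\,\pi\,(1+\eta\pi)^{-1}=\pi-2\eta.$$
By Proposition 5, this subgroup and $\mu$ generate $\mathcal G$.

An element of $\mathrm Q_n(R)$ commuting with $M_n(\mathbb Z)$ has the form $s(1+\eta\pi)$ with $s\in R_0^\times$. It acts as $\delta(2\eta)$, which belongs to $\mu$ only if $\eta=0$. So the kernel of $\mathrm Q_n\to\mathcal G$ is $\mathbb G_m$, and the image meets $\mu$ trivially. This proves part 3.

For part 4, let $2=0$ in $R$. Then $C=R\oplus R\pi$ is a commutative ring, and it is the centre of $R\otimes\mathsf Q=M_n(C)$. Its even $R$-automorphisms are the maps $\pi\mapsto t\pi-\eta$ with $t^2=1$. They form the group $R_1\rtimes\mu_2(R_0)$ and extend entrywise to $M_n(C)$.

Since $C=C_0\oplus C_0\pi$, the even automorphisms of $M_n(C)$ fixing $C$ correspond exactly to the $C_0$-algebra automorphisms of $M_n(C_0)$. As $C_0\cong|R|$, they form $\mathrm{PGL}_n(|R|)$. In the symmetric case, $g_{\tau,1}$ is an antiautomorphism of order 2. This completes the proof of Theorem A. ∎

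## 6. Forms and real structures

*Proof of Theorem B.* By Proposition 4, a form of $X$ gives an $H$-torsor. Conversely, an $H$-torsor gives a descent datum for $X$, and we check that it is effective.

We may assume that $S$ and its covering $S'$ are affine. The induced datum on $Y_{S'}$ is effective, because the anticanonical bundle is ample and carries a compatible datum. Let $Y'$ be the descended scheme. For each affine open $V\subset Y'$, the open part of $X_{S'}$ supported on $V_{S'}$ is stable under the datum. It is affine, being a nilpotent thickening of $V_{S'}$. These affine pieces descend and glue. Thus forms of $X$ are equivalent to $H$-torsors.

There is an exact sequence of fppf sheaves
$$1\to H\to\Gamma\times\mathbb G_m\xrightarrow{\ (h,t)\mapsto t^2/\operatorname{sgn}h\ }\mathbb G_m\to1.$$
So an $H$-torsor is the same as a $(\Gamma\times\mathbb G_m)$-torsor with a trivialization of the associated $\mathbb G_m$-torsor. This is a pair $(Y',L)$ with a trivialization of $L^{\otimes2}\otimes\Delta(Y')^{-1}$, as claimed.

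Over a field $k$, take $L=k$. Then $\iota$ is a nonzero vector in the line $\Delta(Y')$. A pair $(h,t)\in\operatorname{Aut}_k(Y')\times k^\times$ multiplies this vector by $t^{-2}\operatorname{sgn}h$. The last assertion follows. ∎

*Example.* Let $k=\mathbb F_q$ and $n\ge3$. By Lang's theorem, $Y$ has one form if $\mathbf n$ is not symmetric. If $\mathbf n$ is symmetric, it has two forms, and each has a rational automorphism outside the identity component. So $X$ has $\gcd(2,q-1)$ forms in the first case. In the second case it has four forms if $q\equiv1\pmod4$, and two otherwise.

*Proof of Corollary C.* Holomorphic automorphisms of $X_{\mathbb C}$ are algebraic. This follows from GAGA, applied to the proper scheme defined by the even part of the structure sheaf and to the coherent module given by the odd part.

Every antiholomorphic automorphism is therefore $a\mu^o$ with $a=(h,t)\in H(\mathbb C)$. Since $\rho$ is compatible with base change,
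$$(a\mu^o)^2=(h\bar h,\,|t|^2).$$
This never equals the parity automorphism $(1,-1)$.

As in Borovoi's appendix to [VB], equivalence classes of antiholomorphic involutions correspond to $H^1(\mathbb R,H)$, that is, to real forms of $X$. The classical list of classes in $H^1(\mathbb R,\Gamma)$ is

* $1$;
* $c_{\mathbb H}$, when $n$ is even;
* $c_p\tau$ for $0\le p\le n/2$, when $\mathbf n$ is symmetric.

They correspond to $\mathfrak{sl}_n(\mathbb R)$, $\mathfrak{sl}_{n/2}(\mathbb H)$ and $\mathfrak{su}(p,n-p)$.

If $\mathbf n$ is not symmetric, then $H=\mathrm{PGL}_n\times\mu_2$, which gives the first two rows of the table.

If $\mathbf n$ is symmetric, then $\tau$ commutes with all the listed cocycles, since $c_{\mathbb H}$ and $c_p$ are represented by orthogonal matrices. So $\tau$ is a real automorphism of every real form of $Y$. As $\mathbb R^\times/\pm\mathbb R^{\times2}$ is trivial, Theorem B shows that each real form of $Y$ underlies exactly one real form of $X$. The elements in the last two rows are cocycles lifting the listed ones, so they represent these forms. ∎

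## 7. Proof of Theorem D

We use three known results.

**(a)** The tangent bundle $T$ of a flag manifold of a simple complex group is stable, and hence simple [AB].

**(b)** The vector fields of a compact complex supermanifold integrate to an action of a Lie supergroup [BK]. Lie supergroups are equivalent to Harish-Chandra pairs, and a supermanifold with a transitive action is the quotient by a stabilizer; see [V1].

**(c)** By Kac's classification [Ka], a finite-dimensional simple complex Lie superalgebra with simple even part and nonzero odd part is one of the following:

* $\mathfrak{osp}(1|2m)$, whose odd part is the standard $\mathfrak{sp}_{2m}$-module;
* $\mathfrak{spe}_m$ with $m\ge3$, whose odd part is the $\mathfrak{sl}_m$-module $S^2\mathbb C^m\oplus\bigwedge^2(\mathbb C^m)^*$;
* $\mathfrak{psq}_m$ with $m\ge3$, whose odd part is the adjoint $\mathfrak{sl}_m$-module.

Let $\mathcal M$ be homogeneous with retract $(M,\Omega^\bullet_M)$. Let $\mathfrak v=\mathfrak v_0\oplus\mathfrak v_1$ be its Lie superalgebra of vector fields, and put $\mathfrak g=H^0(M,T)$.

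Every solvable subalgebra of $\mathfrak g$ has a common zero, by Borel's fixed point theorem. With (a), the argument of Lemma 2 gives $H^0(\Omega^q\otimes T)=0$ for $q\ge2$. Thus (3) holds on $\mathcal M$. The injectivity argument of Proposition 4 also applies, and embeds $\operatorname{Aut}\mathcal M$ in $\operatorname{Aut}(M)\times\mathbb C^\times$. If $\mathcal M$ is split, this whole group acts.

Assume from now on that $\mathcal M$ is not split.

*Step 1: $\mathfrak v_0$ is a simple subalgebra of $\mathfrak g$.* Suppose that a nonzero even field has $\sigma_0=0$. After scaling, it has $\sigma_1=\mathrm{id}$, so it acts on $\mathcal J^q/\mathcal J^{q+1}$ by $q$. Its eigenspaces then split $\mathcal O_{\mathcal M}$ as a sheaf of algebras (Koszul's criterion [Ko]), a contradiction. So $\sigma_0$ identifies $\mathfrak v_0$ with a subalgebra $\mathfrak h\subset\mathfrak g$.

By homogeneity, the simply connected group $K$ with Lie algebra $\mathfrak h$ acts transitively on $M$. The common zero set of the radical of $\mathfrak h$ is nonempty and $K$-invariant. So the radical is zero. Hence $M$ is a product of positive-dimensional flag manifolds, one for each simple factor of $K$. Since $T$ is simple, there is only one factor.

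*Step 2: reduction to algebraic data.* The action of $\mathfrak h$ on $\mathcal J/\mathcal J^2=\Omega^1$ differs from the Lie derivative by $\mathcal O_M$-linear operators. These are scalars, so they define a character of $\mathfrak h$, which must be zero. Consequently $\sigma_0:\mathfrak v_1\to\mathfrak g$ is $\mathfrak h$-equivariant.

Choose an $\mathfrak h$-complement $W$ to its kernel, and regard $W$ as a submodule of $\mathfrak g$. An $\mathfrak h$-invariant vector field on $M$ vanishes somewhere, and hence everywhere. Therefore $W=[\mathfrak h,W]$.

The subalgebra $\mathfrak s=\mathfrak h\oplus W$ of $\mathfrak v$ still spans every tangent superspace. By (b), $\mathcal M$ is the quotient of the supergroup $(K,\mathfrak s)$ by $(K_y,\mathfrak h_y\oplus W_y)$. Here $y\in M$, and $\mathfrak h_y,W_y\subset\mathfrak g$ consist of the fields vanishing at $y$.

Thus $\mathcal M$ is determined up to isomorphism by the subspaces $\mathfrak h,W\subset\mathfrak g$ and the bracket $b:S^2W\to\mathfrak h$. Rescaling $W$ shows that $b$ matters only up to a nonzero factor.

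If $b=0$, the same data arise on the split supermanifold $(M,\Omega^\bullet_M)$, from Lie derivatives along $\mathfrak h$ and contractions with $W$. Hence $b\ne0$.

*Step 3: identification of $\mathfrak s$.* Let $I$ be the largest ideal of $\mathfrak s$ contained in $W$. Since $b\neq0$, we have $I\ne W$. A graded ideal not contained in $W$ contains $\mathfrak h$, and hence also $[\mathfrak h,W]=W$. So $\mathfrak s/I$ is simple and appears in (c).

The centre of $K$ acts trivially on $M$, and therefore on $W\subset\mathfrak g$. This excludes $\mathfrak{osp}(1|2m)$ and $\mathfrak{spe}_m$, where it acts nontrivially on the odd part. Thus $\mathfrak s/I\cong\mathfrak{psq}_n$ for some $n\ge3$.

Now $K=\mathrm{SL}_n$, so $M$ is the flag manifold of some type $\mathbf n$. By Demazure's theorem, $\mathfrak g=\mathfrak h$. Hence $W=\mathfrak g$ is irreducible and $I=0$. By Schur's lemma, $W\to\mathfrak g$ is a multiple of the standard identification of the odd part of $\mathfrak{psq}_n$ with $\mathfrak{sl}_n$.

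The action of $\mathfrak{psq}_n$ on $(X_{\mathbf n})_{\mathbb C}$ is transitive and gives the same data, because $\sigma_0(D_E)=E$. By Step 2, $\mathcal M\cong(X_{\mathbf n})_{\mathbb C}$. These supermanifolds are non-split by §4. ∎
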